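# Black Branes and AdS Solitons of the Inhomogeneously Mass-deformed ABJM Model beyond the Q-lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct finite temperature gravity duals of the $\mathcal N=3$ inhomogeneously mass-deformed ABJM model with both sources, $m(x)$ and $\partial_xm(x)$, held fixed. The mass may be any smooth periodic function that changes sign under a half-period shift. For any amplitude, we prove that inhomogeneous black branes exist at all sufficiently low and all sufficiently high temperatures. For small amplitude they exist at every temperature. The black branes and the associated AdS solitons exchange dominance in a first order transition exactly when the temperature equals the confining scale. At low scales the modulation multiplies the free energy, and divides the critical length of the entanglement entropy, by the refractive index of the vacuum. For $m=m_0\sin kx$ this factor is $I_0(m_0/k)$. We also prove that every smooth periodic mass of zero mean has a unique regular supersymmetric boomerang flow.

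## 1 Introduction

The SO(4)×SO(4) invariant sector of four-dimensional $\mathcal N=8$ gauged supergravity contains the metric and one complex scalar. Its solutions lift to eleven dimensions [1] and describe states and deformations of the ABJM theory [2]. One such deformation is the inhomogeneously mass-deformed ABJM (ImABJM) model [3,4]. It preserves $\mathcal N=3$ supersymmetry by sourcing a dimension two operator with $m(x)$ and a dimension one operator with $\partial_xm(x)$.

At zero temperature the dual for $m=m_0\sin kx$ is the Susy Q solution of Gauntlett and Rosen [5], a boomerang flow from AdS$_4$ back to AdS$_4$. Arav, Gauntlett, Roberts and Rosen [6] reduced the general BPS equations to a Helmholtz equation and computed the refractive index of the resulting flows. In their construction the mass function is an output. They left open the problem of finding the flow for a prescribed mass.

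Finite temperature was first studied by Ahn, Hyun, Kim, Kwon and Park [7], with further thermodynamics in [8]. They found black branes and AdS Q-solitons numerically in the Q-lattice ansatz $z=\mathcal R(r)e^{ikx}$, and observed a first order transition where the temperature $T$ equals the confining scale $\Lambda_0$. That ansatz cannot hold both sources fixed as $T$ varies, a subtlety also noted in [9]. Once $m_0$, $k$ and $T$ are chosen, the second source comes out as $\eta\,\partial_xm$, and the ImABJM value $\eta=1$ is reached only on a curve in parameter space. The phase diagram of [7] therefore compares solutions with different sources. Going beyond the Q-lattice was left there as an open problem.

Here we solve the inhomogeneous field equations with the ImABJM sources. The main result is an existence theorem at low temperature for masses of arbitrary amplitude, so it is not a perturbation of AdS. We complement it at high temperature, and at all temperatures for small amplitude. These solutions give the phase transition of the ImABJM model itself and closed formulae for the effect of the modulation.

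The high temperature argument is close to that of Chruściel, Delay and Klinger [10], who perturbed AdS black holes by small Dirichlet scalar data. We need mixed boundary conditions and estimates independent of the period. At low temperature we glue a black brane into the infrared end of the vacuum, following the idea of Anderson's Dehn filling [11]. The new ingredients are a solution of the inverse problem of [6] and a proof that the vacuum has no linearized zero modes.

Section 2 sets up the equations and states the existence results. Section 3 derives the phase diagram, and section 4 treats the holographic entanglement entropy (HEE). Section 5 discusses what remains open. The existence proofs are in the appendices.

## 2 Black Brane and AdS Soliton beyond the Q-lattice

With unit AdS radius and $16\pi G=1$, the action is
$$
\mathcal S=\int d^4x\sqrt{-g}\Big(R-\frac{2\,\partial_Mz\,\partial^M\bar z}{D^2}+2Q\Big),\qquad D=1-|z|^2,\quad Q=\frac{3-|z|^2}{D}. \tag{1}
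$$
Near the boundary $z=\mathcal X+i\mathcal Y\sim z_1/r+z_2/r^2$. In the normalization of [7] the sources are $\mathcal J_{\mathcal Y}=\operatorname{Im}z_1$ and $\mathcal J_{\mathcal X}=-\operatorname{Re}z_2$. The ImABJM model has $\mathcal J_{\mathcal Y}=m$ and $\mathcal J_{\mathcal X}=m_x$.

We take $m$ smooth with period $P=2\pi/k$, and write $\langle\cdot\rangle$ for the average over a period. At low temperature we also assume
$$
m(x+P/2)=-m(x). \tag{2}
$$

We use a radial coordinate $\rho$ adapted to the AdS-Schwarzschild brane with parameter $\epsilon$. A prime denotes $\partial_\rho$. Define $q(\rho)$ by
$$q'=j\equiv\sqrt{1-\epsilon^3q^3},\qquad q(0)=0.$$
The horizon is at $\rho_h\propto1/\epsilon$, where $q=1/\epsilon$. Set
$$
V=\frac j{q^2},\qquad \omega=\frac{j'}j,\qquad W=\frac{4j}{3+j^2},\qquad B=\frac{3(1-j^2)}{3+j^2}.
$$
These functions satisfy
$$
V''=\frac{6V}{q^2},\quad \frac V{V'}=-\frac{qW}2,\quad V\omega=-\frac{3\epsilon^3}2,\quad B=-\frac{qW\omega}2,\quad B'=\frac{3WB}q .
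$$
Our ansatz is
$$
ds^2=\frac1{q^2}\Big[-e^{\delta}j^2dt^2+e^{-\delta}dy^2+\Omega\,(d\rho^2+K^2dx^2)\Big],\qquad z=q\phi,\qquad \Omega=D(1+q^3\mu), \tag{3}
$$
where $\phi,\mu,\delta,K$ depend on both $\rho$ and $x$. The gauge condition is that the area element of the $(t,y)$ plane equals $V(\rho)$.

On the $(\rho,x)$ surface, the $tt$ and $yy$ Einstein equations read $\nabla^2V=2QV$ and $\nabla\cdot(V\nabla d)=0$, where $d=\delta+\ln j$. The trace-free Einstein equations on that surface say that
$$
V^{-1}\nabla_a\nabla_bV-\tfrac12\partial_a\ln V\,\partial_b\ln V+\tfrac12\partial_ad\,\partial_bd+2D^{-2}\operatorname{Re}(\partial_az\,\partial_b\bar z)
$$
is pure trace. We impose the first two equations, the diagonal part of the third, and the scalar equation $\Box z+2\bar z(\partial z)^2/D+2z=0$. With $U=|\phi|^2-(3-|z|^2)q\mu$, they become
$$
\frac{K'}K=qWU, \tag{4a}
$$
$$
\frac{\Omega'}\Omega+\frac{K'}K=B\delta'-\frac{qW}4\Big(\delta'^2-\frac{\delta_x^2}{K^2}\Big)-\frac{qW}{D^2}\Big(|z'|^2-\frac{|z_x|^2}{K^2}\Big), \tag{4b}
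$$
$$
\frac{(VK\delta')'}{VK}+\frac1K\Big(\frac{\delta_x}K\Big)_x=2BU, \tag{4c}
$$
$$
\phi''+\omega\phi'-\epsilon^3q\phi+\frac1K\Big(\frac{\phi_x}K\Big)_x+WUz'+\frac{2\bar\phi}D\Big(z'^2+\frac{z_x^2}{K^2}\Big)+2(Dq\mu-|\phi|^2)\phi=0. \tag{4d}
$$
The boundary conditions are
$$
\begin{aligned}
\rho=0:&\quad K=1,\quad \delta=\theta=\text{const},\quad \operatorname{Im}\phi=m,\quad\operatorname{Re}\phi'=-m_x,\\
\rho=\rho_h:&\quad \phi'=\delta'=0,\quad\Omega=e^\delta .
\end{aligned}\tag{5}
$$
Appendix B.5 shows that the other Einstein equations follow. Rescaling $t$ and $y$ by $e^{\pm\theta/2}$ makes the boundary metric $\eta_{\mu\nu}$. The temperature and mean entropy density are then
$$
T=\frac{3\epsilon}{4\pi}e^{-\theta/2},\qquad s=4\pi\epsilon^2e^{\theta/2}\langle K\rangle_{\rho_h}. \tag{6}
$$

For $\epsilon=\delta=\mu=0$ we have $q=\rho$, and the BPS equations of [6] take the form
$$
K'=\rho|\phi|^2K,\qquad (K\phi)'=i\phi_x,\qquad K|_{\rho=0}=1,\qquad\operatorname{Im}\phi|_{\rho=0}=m. \tag{7}
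$$

**Proposition 1.** *Let $m$ be smooth and periodic with $\langle m\rangle=0$, and let $M_x=m$. Then (7) has exactly one smooth periodic solution $(\phi_0,K_0)$ on $\rho\ge0$ such that $|z|<1$ and $\phi_0$ decays exponentially with its derivatives. The function $K_0$ tends to a limit $K_\infty(x)$, with*
$$
\langle K_\infty\rangle=n\equiv\sqrt{\langle e^M\rangle\langle e^{-M}\rangle}. \tag{8}
$$

The formula for the refractive index $n$ is due to [6]. It gives $n>1$ unless $m=0$, and $n=I_0(m_0/k)$ for $m=m_0\sin kx$. Existence and uniqueness are proved in Appendix A.

**Theorem 2.** *Let $m$ be smooth, periodic and satisfy (2).*

1. *There are $0<T_-\le T_+<\infty$ such that, for every $T\in J=(0,T_-)\cup(T_+,\infty)$, the theory (1) has a black brane of the form (3) with temperature $T$ and sources $(\mathcal J_{\mathcal X},\mathcal J_{\mathcal Y})=(m_x,m)$. It has a smooth horizon and depends smoothly on $T$. Condition (2) is not needed for $T>T_+$.*
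2. *For the mass $\nu m$ with $|\nu|$ small enough, one can take $J=(0,\infty)$.*
3. *As $T\to0$, we have $\theta=O(T^3)$ and $\langle K\rangle_{\rho_h}=n+O(T^3)$. Moreover $|\phi|$, $|\mu|$ and, for $\rho\ge2$, $|\delta|/q^3$ are bounded by $Ce^{-\gamma\rho}$, with $C,\gamma>0$ independent of $T$.*

The proof is in Appendix B. The double Wick rotation of [12,7] turns each black brane into a horizonless solution with the same sources,
$$
ds^2=\frac1{q^2}\Big[e^\delta j^2d\chi^2-e^{-\delta}dt^2+\Omega\,(d\rho^2+K^2dx^2)\Big],\qquad \chi\sim\chi+\frac{4\pi}{3\epsilon}. \tag{9}
$$
The boundary length of the $\chi$ circle is $1/\Lambda_0$, where $\Lambda_0$ is given by the expression for $T$ in (6). Hence an inhomogeneous AdS soliton exists for every $\Lambda_0\in J$.

## 3 Phase Diagram

Place the field theory on a Euclidean time circle of length $1/T$ and a spatial circle of length $1/\Lambda_0$, with fermions antiperiodic on both and $T,\Lambda_0\in J$. The black brane fills in the first circle and the soliton fills in the second.

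We use the renormalized action of [5,6]. Its on-shell variation at fixed sources is given by the boundary stress tensor $\mathcal T_{\mu\nu}$. Let $\mathcal F(T)$ be the mean free energy density of the black brane. The two Euclidean geometries differ only in the labelling of the circles, so
$$
\mathcal F_{\rm brane}-\mathcal F_{\rm soliton}=\mathcal F(T)-\mathcal F(\Lambda_0). \tag{10}
$$

Varying the lengths of the two circles gives $\mathcal F-T\partial_T\mathcal F=\langle\mathcal T_{tt}\rangle$ and $\mathcal F=-\langle\mathcal T_{yy}\rangle$. The counterterms drop out of the sum $\mathcal T_{tt}+\mathcal T_{yy}$, which equals $-2V(\omega+\delta')$ at $\rho=0$. By (4a) and (4c), the quantity $V\langle K(\omega+\delta')\rangle$ is independent of $\rho$. Evaluating it at the horizon gives
$$
-T\,\partial_T\mathcal F=3\epsilon^3\langle K\rangle_{\rho_h}=Ts>0 . \tag{11}
$$
So $\mathcal F$ is strictly decreasing on each interval of $J$. Since $s$ grows like $T^2$ at high temperature, we may enlarge $T_+$ so that $\mathcal F$ is strictly decreasing on all of $J$.

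It follows from (10) that **the soliton has the lower free energy for $T<\Lambda_0$, and the black brane for $T>\Lambda_0$.** The soliton's free energy does not depend on $T$. The transition at $T=\Lambda_0$ is therefore of first order, with latent heat density $\Lambda_0s(\Lambda_0)$. This mechanism is familiar from homogeneous solutions [13,14]. Theorem 2 supplies what it requires here, namely a smooth family at fixed sources.

The low temperature behavior is explicit. The stress tensor depends continuously on $\epsilon$ and on the boundary values of $\phi$, $\phi'$, $\mu$ and $(\delta-\theta)/q^3$. By Appendix B.3, these converge to their vacuum values. In the vacuum $\mathcal T_{yy}$ is a total $x$-derivative [6, eq. (4.17)], so $\mathcal F\to0$ as $T\to0$. Combining (6), (11) and Theorem 2 gives
$$
\mathcal F(T)=-\,n\Big(\frac{4\pi T}3\Big)^3\big[1+O(T^3)\big]. \tag{12}
$$
For small $\Lambda_0$, the Casimir energy $\mathcal F(\Lambda_0)$ of the confining phase and the latent heat are thus $n$ times their ABJM values. For $m=m_0\sin kx$ the factor $I_0(m_0/k)$ grows exponentially with the amplitude.

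## 4 HEE in the Confining Phase

Take $x$ non-compact and consider a strip of width $l$ in $x$ that wraps the $\chi$ circle. As in [7], we use Ryu–Takayanagi surfaces [15] that are invariant along $\chi$. By (9), the area of such a surface is $4\pi/(3\epsilon)$ times the length of a curve in the metric
$$
V^2e^\delta\,\Omega\,(d\rho^2+K^2dx^2). \tag{13}
$$
The disconnected surface consists of the shortest curves from the two endpoints to the tip. Let $\Delta S\le0$ be the HEE minus the disconnected value.

For the pure AdS soliton $\Delta S=\Sigma(\Lambda_0l)$. The function $\Sigma$ is negative below a critical value $c_0$ and vanishes above it [16,17]. We show that, at fixed UV cutoff and fixed $\Lambda_0l$,
$$
\Delta S\longrightarrow\Sigma(n\Lambda_0l)\qquad\text{as }\Lambda_0\to0. \tag{14}
$$

Set $\rho_*=\epsilon^{-1/4}$ and $\tilde x=\int K(\rho_h,x)\,dx$. By Theorem 2 and (4a), for $\rho\ge\rho_*$ the metric (13) equals the pure soliton metric $V^2(d\rho^2+d\tilde x^2)$ up to a factor $1+O(e^{-\gamma\rho_*/2})$. The endpoints are separated by $nl+O(1)$ in $\tilde x$.

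All competing curves have length bounded independently of $\epsilon$. In the region $\rho\le\rho_*$, motion along $x$ costs at least a constant times $\rho_*^{-2}$ per unit distance. The total horizontal travel in that region is therefore $O(\rho_*^2)=o(1/\epsilon)$.

Let $d_1,d_2$ be the distances from the endpoints to the line $\rho=\rho_*$. In the pure soliton cut off at $\rho_*$, let $d_0$ be the distance to the tip, and let $c(L)$ be the distance between two cutoff points separated by $L$. The disconnected length is $d_1+d_2+2d_0+o(\epsilon)$. The shortest length between the endpoints is
$$
d_1+d_2+c\big(nl+O(\rho_*^2)\big)+o(\epsilon).
$$
For the upper bound, follow shortest curves to $\rho_*$ and join their ends. For the lower bound, the parts before the first and after the last crossing of $\rho_*$ cost at least $d_1+d_2$. From the rest of the curve, delete the excursions into $\rho<\rho_*$ and translate the remaining pieces so that they join.

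In the difference, $d_1+d_2$ cancels. By scaling, $(c(L)-2d_0)/\epsilon$ depends only on $\epsilon L$ and on the cutoff $\epsilon\rho_*$, which tends to zero. This proves (14).

The limiting curve has its kink at
$$
l_{\rm crit}=\frac{c_0}{n\Lambda_0}.
$$
The shortening of $l_{\rm crit}$ by modulation was seen numerically along the $\eta=1$ curve in [7]. At small confining scale it holds for every nonzero mass satisfying (2), with the exact factor $1/n$.

## 5 Discussion

We have obtained black branes and AdS solitons with the sources of the ImABJM model, for an infinite-dimensional class of mass functions of unrestricted amplitude. They undergo a first order transition at $T=\Lambda_0$. At low scales the free energy, the latent heat and the critical length are all controlled by the refractive index (8).

The results have three limitations.

- At large amplitude, the window $T_-\le T\le T_+$ is not covered.
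- At low temperature we use (2) to remove the $x$-independent mode of the scalar, which does not decay exponentially.
- As in [7], the phase diagram compares two families of saddles. Our solutions are locally unique, but we have not excluded distant saddles or proved dynamical stability.

Closing the temperature window would require a priori estimates far from the BPS solution. Equations (4) should also be suitable for a numerical study of that region.

## Appendix

### A. The Supersymmetric Vacuum

Standard elliptic theory (maximum principles, Harnack and Schauder estimates) is used as in [18].

#### A.1 Proof of Proposition 1

Given a solution of (7), define $h,a,v,w$ by
$$
dh=-\operatorname{Re}\phi\,d\rho-K\operatorname{Im}\phi\,dx,\qquad a=e^{2h},\qquad v=\rho e^{-h},\qquad dw=e^h\big[(1+\mathcal X)K\,dx-\mathcal Y\,d\rho\big]. \tag{15}
$$
Equations (7) say that $dh$ is closed and that $h$ is harmonic for $d\rho^2+K^2dx^2$. They also imply that $dw$ is closed. On the boundary we take $h=-M$, so that $dw=e^{-M}dx$ there. Thus $h$ is single-valued and bounded, and $w$ has period $P\langle e^{-M}\rangle$. We have
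$$
a\,dv+i\,dw=e^h(1+\bar z)(d\rho+iK\,dx).
$$
Since $|z|<1$, the map to $(v,w)$ is a local diffeomorphism of half-cylinders. It is proper and bijective on the boundary, so it is a global diffeomorphism. Harmonicity of $h$ for the conformal metric $a^2dv^2+dw^2$ becomes
$$
(1/a)_{vv}=a_{ww},\qquad a|_{v=0}=e^{-2M}. \tag{16}
$$
The boundary value is a known function of $w$, so (16) is a Dirichlet problem.

**Lemma.** *Let $g$ be a bounded $C^2$ solution of $g_{vv}+(bg)_{ww}=0$ on the half-cylinder, with $b>0$ smooth. If $g\ge0$ at $v=0$, then $g\ge0$ everywhere.*

*Proof.* Kato's inequality in each variable gives $(g_-)_{vv}+(bg_-)_{ww}\ge0$ for the negative part $g_-$. Hence $\oint g_-\,dw$ is convex in $v$. It is also bounded, non-negative and zero at $v=0$, so it vanishes. ∎

Applied to $g=1/a_1-1/a_2$ with $b=a_1a_2$, the lemma gives comparison and uniqueness for solutions of (16) with $h$ bounded.

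For existence, write (16) as $(e^{-2h}h_v)_v+(e^{2h}h_w)_w=0$ on $0\le v\le L$, with the same data at both ends. The maximum principle bounds $h$, so the equation is uniformly elliptic. The De Giorgi and Schauder estimates give bounds on all derivatives, independent of $L$. The Leray–Schauder theorem gives a solution, and a subsequence converges as $L\to\infty$.

By comparison with constants, the extrema of $h$ on $v\ge v_0$ are attained at $v=v_0$. Harnack's inequality then reduces the oscillation by a fixed factor per unit of $v$. So $h$ converges exponentially to a constant $h_\infty$, and its derivatives decay exponentially.

It remains to reconstruct a regular geometry. We use a scaling argument in the manner of [19]. Equation (16) is invariant under $a\mapsto\lambda a(\lambda v,w)$. Hence $g=(va)_v/a^2$ solves the equation of the lemma with $b=a^2$, and it is positive at $v=0$. The lemma and the strong maximum principle give $g>0$.

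Define $\rho=ve^h$. In the metric $a^2dv^2+dw^2$,
$$
\nabla^2\rho=\rho|\nabla h|^2,\qquad |\nabla\ln\rho|^2-|\nabla h|^2=\frac{(va)_v}{a^3v^2}>0. \tag{17}
$$
In particular $\rho$ has no critical points. Extend $x$ from the boundary so that it is constant along the gradient lines of $\rho$. The metric is then conformal to $d\rho^2+K^2dx^2$, with $K=1$ at $\rho=0$. Define $\phi$ by the first formula in (15).

The first relation in (17) is $K'=\rho|\phi|^2K$, and the second is $|z|<1$. Closedness of $dh$ and harmonicity of $h$ give $(K\phi)'=i\phi_x$. The vector field $\nabla\rho/|\nabla\rho|^2$ approaches $e^{-h_\infty}\partial_v$ exponentially with all derivatives, so $\phi$ has the stated decay. This construction inverts (15), which proves existence and uniqueness.

Finally, $\oint dw/a$ is affine in $v$ and bounded, hence constant. This gives $e^{-2h_\infty}=\langle e^M\rangle/\langle e^{-M}\rangle$, and therefore $\langle K_\infty\rangle=e^{-h_\infty}\langle e^{-M}\rangle=n$. ∎

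If (2) holds, uniqueness implies that $\phi_0$ is odd and $K_0$ is even under the half-period shift. Below, "odd" and "even" always refer to this shift.

#### A.2 Absence of zero modes

Fix $\alpha\in(0,1)$. Let $C^{i,\alpha}_\gamma$ be the space of functions whose local $C^{i,\alpha}$ norm is bounded by a multiple of $e^{-\gamma\rho}$. Take $\gamma>0$ smaller than $k/n$ and than one third of the decay rate of $\phi_0$.

Set $\epsilon=\delta=0$, and eliminate $K$ using (4a). Let $\mathcal A_0$ be the linearization at the vacuum of (4d), of (4b) solved for $\mu'$, and of the two boundary conditions on $\phi$. It acts on odd $\dot\phi\in C^{2,\alpha}_\gamma$ and even $\dot\mu$ with $\dot\mu,\dot\mu'\in C^{1,\alpha}_\gamma$. Its four components take values in $C^{0,\alpha}_\gamma$, $C^{1,\alpha}_\gamma$, $C^{2,\alpha}(S^1)$ and $C^{1,\alpha}(S^1)$, with the corresponding parities.

**Proposition 3.** *If (2) holds, $\mathcal A_0$ is invertible.*

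*Proof.* Let $\partial_\pm=\partial_\rho\pm iK^{-1}\partial_x$, and define $\Psi=\partial_-\phi+\rho|\phi|^2\phi$, which vanishes on the vacuum. Using $\partial_-z=D\phi+\rho\Psi$, equations (4d) and (4b) become
$$
\partial_+\Psi+\frac{K'}K\Psi-\rho\phi^2\bar\Psi+\frac{2\bar z\,\partial_+z}D\Psi-\rho D^2\mu\phi=0,
$$
$$
\frac{(\rho^3\mu)'}{1+\rho^3\mu}=(3-|z|^2)\rho^2\mu-\frac{\rho^3}{D^2}\Big[\frac2K\operatorname{Re}(i\bar\Psi\phi_x)+|\Psi|^2\Big].
$$
In the rest of the proof $\phi$ and $K$ denote the vacuum. There $\bar z\partial_+z=-\partial_+D-\rho D|\phi|^2$. With $\Xi=\dot\Psi/D^2$, the linearized equations are
$$
\partial_+\Xi-2\rho\phi\operatorname{Re}(\bar\phi\,\Xi)-\rho\dot\mu\phi=0,\qquad(K\dot\mu)'+2\operatorname{Re}(i\bar\Xi\phi_x)=0. \tag{18}
$$
At $\rho=0$ we have $\operatorname{Re}\Xi=\operatorname{Re}\dot\phi'+\operatorname{Im}\dot\phi_x$, which is prescribed by the boundary data. The definition of $\Xi$ reads
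$$
\mathcal D\dot\phi=D^2\Xi+\frac{i\phi_x}K\int_0^\rho(3-|z|^2)\rho^2\dot\mu\,d\rho, \tag{19}
$$
where
$$
\mathcal D\zeta=\partial_-\zeta+\rho|\phi|^2\zeta+2\rho\phi\operatorname{Re}(\bar\phi\zeta)+\frac{i\phi_x}K\int_0^\rho2\rho\operatorname{Re}(\bar\phi\zeta)\,d\rho
$$
is the linearization of the BPS equations (7).

It therefore suffices to invert two first order problems. The first is (18) with sources and given $\operatorname{Re}\Xi|_0$, for $\Xi\in C^{1,\alpha}_\gamma$, with $\dot\mu$ integrated from infinity. The second is (19) with given $\operatorname{Im}\dot\phi|_0$.

*Both problems have index zero.* Their principal parts are $\partial_\pm$ with an elliptic boundary condition. An elliptic problem on a half-cylinder with exponentially convergent coefficients is Fredholm in weighted Hölder spaces if the weight avoids the exponents of the limiting operator [20,21]. Replace $K$ by $K^\sigma$ with $0\le\sigma\le1$. On odd functions the exponents are the odd multiples of $k/\langle K_\infty^\sigma\rangle$. Since $K_\infty\ge1$, their moduli are at least $k/n>\gamma$. The index is thus independent of $\sigma$, and at $\sigma=0$ the problems are invertible by Fourier series. The remaining terms contain no derivatives of the unknown and carry a rapidly decaying factor, so they are compact.

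*The second problem is injective.* Suppose $\mathcal D\dot\phi=0$ and $\operatorname{Im}\dot\phi|_0=0$. Linearizing (15) gives $\dot a,\dot v,\dot w$, which we take to vanish at $\rho=0$. The variation of $a$ at fixed $(v,w)$ is $\hat a=\dot a-a_v\dot v-a_w\dot w$. It is bounded and vanishes at $v=0$. By the linearization of (16), $\pm\hat a/a^2$ satisfies the lemma with $b=a^2$, so $\hat a=0$.

Hence $\rho=v\sqrt a$ and the conformal metric are unchanged at fixed $(v,w)$. The variation of $x$ is then constant along gradient lines of $\rho$ and zero on the boundary, so it vanishes. Therefore $\dot K=\dot h=0$ and $\dot\phi=0$. The second problem is thus invertible.

*The first problem is injective.* Let $(\Xi,\dot\mu)$ solve (18) with $\operatorname{Re}\Xi|_0=0$, and let $\operatorname{Im}\zeta|_0=0$. Integrate by parts, using the second equation of (18) for the nonlocal term. The boundary terms vanish, and
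$$
\int K\operatorname{Re}(\bar\Xi\,\mathcal D\zeta)=-\int K\operatorname{Re}\Big(\bar\zeta\,\big[\partial_+\Xi-2\rho\phi\operatorname{Re}(\bar\phi\,\Xi)-\rho\dot\mu\phi\big]\Big)=0 .
$$
By the previous step we can choose $\zeta$ with $\mathcal D\zeta=\Xi$. Then $\Xi=0$, and so $\dot\mu=0$. ∎

### B. Proof of Theorem 2

#### B.1 Function spaces

Write $\delta=\theta\psi(\rho)+q^3u$, where $\psi$ is a fixed cutoff equal to $1$ for $\rho\le1$ and $0$ for $\rho\ge2$. Eliminate $K=\exp\int_0^\rho qWU$.

The equations are regular at $q=0$. To see this for (4b), substitute $z'=j\phi+q\phi'$ and use
$$
2j-W(1+j^2)=\tfrac23jB,\qquad1-Wj=B,\qquad3(W-j)=jB,\qquad\frac B{q^3}=\frac{3\epsilon^3}{3+j^2}.
$$
Equation (4b) is then divisible by $q^3$ and becomes
$$
\mu'=\frac{jB}q\mu+\frac B{q^3}\delta'+\mathcal N. \tag{20}
$$
Here $\mathcal N$ is at least quadratic in $\phi,\mu,u,\theta$ and the first derivatives of $\phi,u$, and it is regular at $q=0$.

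After division by $q^3$, equation (4c) has leading terms $u''+(\omega+4j/q)u'+K^{-1}(u_x/K)_x$. The singular coefficients are those of radial Laplacians, in five dimensions at $\rho=0$ and in two dimensions at $\rho_h$. We may therefore regard $u$ as an SO(5)×SO(2) invariant function on $S^6\times S^1$, and $\phi$ as a rotation invariant function on a disc times $S^1$. Ordinary Schauder theory applies to both, with local constants uniform for $\epsilon\le1$.

The unknowns are $\phi,u\in C^{2,\alpha}_\gamma$ and $\mu$ with $\mu,\mu'\in C^{1,\alpha}_\gamma$. We require $\phi'=u'=0$ at $\rho_h$ and $u'=0$ at $\rho=0$. The equations are measured as follows:

- (4d) and $q^{-3}$(4c) in $C^{0,\alpha}_\gamma$, and (20) in $C^{1,\alpha}_\gamma$;
- the boundary conditions on $\phi$ as in A.2;
- the horizon condition $\epsilon^3(\ln\Omega-\delta)=0$ in $C^{1,\alpha}(S^1)$, with weight $e^{\gamma\rho_h}$.

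This defines a smooth map of Banach spaces wherever $D$ and $1+q^3\mu$ stay positive. For $\gamma>0$ its second derivative is bounded uniformly in $\epsilon\le1$ near the configurations used below. Indeed $K$ is bounded, and coefficients that grow polynomially in $q\le\rho$ always multiply at least two decaying fields.

We use the implicit function theorem in its quantitative form. If the linearization at an approximate solution has a bounded inverse and the error is small, then there is a solution at distance $O(\text{error})$. It is unique in a ball of fixed radius and depends smoothly on parameters.

#### B.2 High temperature

Set $\gamma=\theta=0$, impose no parity, and rescale so that $\epsilon=1$. The mass becomes $\epsilon^{-1}m(x/\epsilon)$, with period $\epsilon P$. We linearize at $\phi=\mu=u=0$.

The scalar operator is $\partial_\rho^2+\omega\partial_\rho+\partial_x^2-q$, with a Dirichlet condition on $\operatorname{Im}\phi$ and a Neumann condition on $\operatorname{Re}\phi$.

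For the metric, (20) gives $(q^3\mu/B-\delta)'=0$ up to sources. The horizon condition then gives $q^3\mu=B\delta$, up to a bounded function of the sources. Substitute this in (4c) and put $\delta=B\hat u$. The identity $(VB')'/V=-6B(1+B)B/q^2$ turns the operator into
$$
\hat u''+\Big(\frac{V'}V+\frac{6W}q\Big)\hat u'+\hat u_{xx}-\frac{6B}{q^2}\hat u .
$$

Both operators have a zeroth order coefficient that is non-positive and not identically zero. The ground state of each radial part, with Neumann conditions, is therefore a strictly positive strict supersolution. The maximum principle and Schauder estimates bound the inverses independently of the period.

Hence a solution exists whenever $\epsilon^{-1}m(x/\epsilon)$ is small in $C^{2,\alpha}$. This holds for all large $\epsilon$. For the mass $\nu m$ with $\nu$ small, it holds for all $\epsilon$ above any given positive number. Here $T=3\epsilon/4\pi$, and $K$ is close to $1$.

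#### B.3 Low temperature

Take $\gamma>0$ as in A.2, to be reduced below. Let $\phi$ be odd and $\mu,u$ even. Treat $\theta$ as an unknown, and impose $\langle u\rangle_{\rho_h}=0$.

The approximate solution has $\mu=u=\theta=0$, and $\phi$ equal to $\phi_0$ cut off on $[\rho_h/2,\rho_h/2+1]$. On the support of $\phi$, the coefficients of the equations differ from their $\epsilon=0$ values by at most $\epsilon^3$ times a polynomial in $\rho$. The error is therefore $O(\epsilon^3)$. Also $K=K_0+O(\epsilon^3)$ and $K'\ge0$.

In the variables $(\dot\phi,\dot\mu)$ and $(\dot u,\dot\theta)$, the linearization has the block form
$$
\begin{pmatrix}\mathcal A_\epsilon&O(1)\\O(\epsilon^2)&\mathcal L_\epsilon\end{pmatrix},
$$
where $\mathcal L_\epsilon$ is $q^{-3}$ times the operator on the left of (4c). The lower left block is small because $B/q^3\le\epsilon^3$ and $q\le1/\epsilon$. It suffices to invert the two diagonal blocks uniformly in $\epsilon$.

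*The block $\mathcal L_\epsilon$.* First solve $\mathcal L_\epsilon\delta=g$ with $\delta=0$ at $\rho=0$. This problem has index zero and is injective by the maximum principle, so it is solvable. Let $g$ have unit norm. Set $\Gamma=\int_0^\rho\max_x(K'/K)$, which is bounded, and define a barrier by
$$
b(0)=0,\qquad b'=V^{-1}e^{-\Gamma}\int_\rho^{\rho_h}Ve^\Gamma q^3e^{-\gamma\rho}\,d\rho .
$$
Then $\mathcal L_\epsilon b\le-e^{-\gamma\rho}$. Since $j$ decreases, $0\le b'\le Cq^2(1+q)e^{-\gamma\rho}$. Hence $|\delta|\le b\le C\min(q^3,1)$.

Let $O(\rho)$ be the oscillation of $\delta$ on $[\rho,\rho_h]\times S^1$. On that region, subtract from $\delta$ the solution with the same source and zero data at $\rho$. The subtracted function is bounded by $b(\rho_h)-b(\rho)$, and the remainder solves the homogeneous equation. The maximum principle and Harnack's inequality give
$$
O(\rho+1)\le\kappa\,O(\rho)+C(1+q)^3e^{-\gamma\rho},\qquad1\le\rho\le\rho_h-3,
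$$
with $\kappa<1$ independent of $\epsilon$ and $\gamma$. Choose $\gamma$ so that $\kappa e^\gamma<1$. Iteration gives $O(\rho)\le C(1+q)^3e^{-\gamma\rho}$.

Now subtract the horizon average of $\delta$. The result has the form $\theta\psi+q^3u$, with $|\theta|\le C$ and $|u|\le Ce^{-\gamma\rho}$. Schauder estimates complete the uniform bound.

*The block $\mathcal A_\epsilon$.* For $\rho\le3\sqrt{\rho_h}$ this operator differs from $\mathcal A_0$ by $o(1)$ in norm. For $\rho\ge\frac12\sqrt{\rho_h}$ it differs by $o(1)$ from the decoupled operator
$$
\mathcal A_\infty(\dot\phi,\dot\mu)=\Big(\dot\phi''+\omega\dot\phi'+K_\infty^{-1}(\dot\phi_x/K_\infty)_x,\ \ \dot\mu',\ \ \dot\phi|_0,\ \ \dot\mu|_{\rho_h}\Big).
$$

The operator $\mathcal A_\infty$ is uniformly invertible. For $\dot\mu$ this follows by integrating from the horizon. For $\dot\phi$, let $N(\rho)$ be its $L^2(K_\infty dx)$ norm on a circle. Oddness gives
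$$
N''+\omega N'-(k/n)^2N\ge-\|\text{source}\|_{L^2}.
$$
Since $|\omega|\le C/(\rho_h-\rho)$, the function $\exp\big(-\gamma\rho_h+\gamma\sqrt{1+(\rho_h-\rho)^2}\big)$ is a strict supersolution for small $\gamma$. It is comparable to $e^{-\gamma\rho}$, so $N\le Ce^{-\gamma\rho}$, and local elliptic estimates give the required bound.

Choose a partition of unity $\psi_1+\psi_2=1$ that switches on $[\sqrt{\rho_h},2\sqrt{\rho_h}]$. Choose $\tilde\psi_i$ equal to $1$ on the support of $\psi_i$ and supported in the two regions above. All these cutoffs can be taken with derivatives $O(\rho_h^{-1/2})$. Define
$$
G=\tilde\psi_1\mathcal A_0^{-1}\psi_1+\tilde\psi_2\mathcal A_\infty^{-1}\psi_2 ,
$$
which is uniformly bounded by Proposition 3.

Commutators of the cutoffs with the differential terms are $O(\rho_h^{-1/2})$. The only nonlocal terms come from the variation of $K$. They are multiplied by $\phi_0$ or its derivatives, so their commutators are exponentially small. Thus $G\mathcal A_\epsilon$ and $\mathcal A_\epsilon G$ both equal $1+o(1)$, and $\mathcal A_\epsilon$ is uniformly invertible.

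For every small $\epsilon$ we obtain a solution at distance $O(\epsilon^3)$ from the approximate one. This gives part 3 of the theorem.

#### B.4 Dependence on the temperature

At fixed $\epsilon$, replace the boundary data by
$$K=\lambda,\qquad\operatorname{Im}\phi=m/\lambda,\qquad\operatorname{Re}\phi'=-m_x/\lambda^2.$$
The solution depends smoothly on $\lambda$ near $1$. Rescaling $t,y,\rho$ and using local uniqueness identifies it with the original solution at parameter $\lambda\epsilon$. The family is therefore smooth in $\epsilon$ in both regimes.

At low temperature this identification gives $\epsilon\,\partial_\epsilon\theta=\partial_\lambda\theta$. The $\lambda$-derivative of the solution is uniformly bounded. Differentiating (4c) and applying $\mathcal L_\epsilon^{-1}$ then gives $\partial_\lambda\theta=O(\epsilon^2)$. By (6), $d\ln T/d\ln\epsilon=1+O(\epsilon^2)$. So $T$ is a smooth parameter covering an interval $(0,T_-)$.

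For the mass $\nu m$, the estimates of A.1 give $\phi_0=O(\nu)$, with a decay rate independent of $\nu$. All constants in B.3, and hence $T_-$, can be chosen uniformly as $\nu\to0$. For small $\nu$, B.2 covers $T\ge T_-/2$.

The two families agree where they overlap. The low temperature solution is $O(\nu)$ there. After rescaling $t,y$ to set $\theta=0$, and changing $\rho$ to the gauge with $\epsilon=4\pi T/3$, it lies in the uniqueness ball of B.2. This proves part 2.

#### B.5 Regularity and the remaining Einstein equations

Translating $m$ in $x$ gives a smooth curve of boundary data. By local uniqueness, the corresponding solutions are translates of the original one. Smooth dependence on the data therefore shows that all $x$-derivatives of the solution lie in the same spaces (the parameter trick of [22]). Equations (4) then give smoothness for $0<\rho<\rho_h$.

Let $S_{MN}=R_{MN}-2D^{-2}\operatorname{Re}(\partial_Mz\,\partial_N\bar z)+Qg_{MN}$. We have imposed $S_{tt}=S_{yy}=0$, $S^\rho{}_\rho=S^x{}_x$ and the scalar equation. Since $V_x=0$, the $x$ component of the contracted Bianchi identity reduces to $(VKS_{\rho x})'=0$. Explicitly,
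$$
VS_{\rho x}=\frac{V'\Omega_x}{2\Omega}-\frac V2(\omega+\delta')\delta_x-\frac{2V}{D^2}\operatorname{Re}(z'\bar z_x).
$$
At the horizon this equals $-\frac34\epsilon^3(\ln\Omega-\delta)_x$, which vanishes by (5). Hence $S_{\rho x}=0$ everywhere. The $\rho$ component of the Bianchi identity then gives $V'S^\rho{}_\rho=0$. Since $V'\ne0$, all Einstein equations hold.

Finally, (4a), (4b) and (5) show that $K'$, $\Omega'$, $\delta'$ and $\phi'$ are $O(\rho_h-\rho)$, together with their $x$-derivatives. In particular $\Omega e^{-\delta}=1+O((\rho_h-\rho)^2)$. With Euclidean time period $4\pi/(3\epsilon)$, the metric and scalar are therefore $C^{1,1}$ in Cartesian coordinates at the tip. They solve the field equations, so they are smooth in harmonic coordinates by elliptic regularity [23]. This completes the proof of Theorem 2. ∎
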